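\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\A}{\widetilde{\mathcal A}}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\N}{\widetilde{\mathcal N}}
\newcommand{\hN}{\widehat{\mathcal N}}
\newcommand{\E}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\Gr}{Gr}
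\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Formality of HOMFLYPT skein bialgebras]{Formality of HOMFLYPT skein bialgebras for surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karuo and Tsuji identified a graded quotient of the HOMFLYPT skein algebra of a surface with boundary with the quantized necklace algebra, and proved formality of the product in genus $0$. We prove formality for every compact oriented surface, closed surfaces included: the completed skein algebra itself is isomorphic to the completed quantized necklace algebra. When the framing parameter $\rho$ is zero, the isomorphism also preserves Turaev's coproduct. For general $\rho$ the coproduct depends on a framing of the surface, and we determine exactly when the bialgebra is formal; the only exceptions come from non-flat framings of the torus. As an application, we prove the conjecture of Karuo and Tsuji that the finite-type filtration is separated and that the skein algebra has no zero divisors.
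\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Background}
\paragraph{\textbf{The classical setting}}
Free homotopy classes of loops on a framed surface span the Goldman--Turaev Lie bialgebra. It carries a weight filtration, whose associated graded is a necklace Lie bialgebra. Alekseev--Kawazumi--Kuno--Naef \cite{AKKN} related its formality to higher-genus Kashiwara--Vergne problems, and solved these for all framed surfaces with boundary apart from certain framings in genus one, for which there is no solution. Other approaches use the Kontsevich integral in genus zero \cite{Mas18,BN+25}, Hodge theory \cite{Hai21}, or higher-genus associators \cite{Tan25}.

\medskip
\paragraph{\textbf{The quantum setting}}
Turaev \cite{Tur91} quantized the bracket and the cobracket by a skein bialgebra with two parameters $h,\hbar$. Its framed version $\A(\Sigma)$ has a third parameter $\rho$. The necklace Lie bialgebra was quantized by Schedler \cite{Sch05}; see \cite{CHLZ26} for two parameters.

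Karuo--Tsuji \cite{KT26} introduced the finite-type filtration $\{F^m\}$ on $\A(\Sigma)$. Their main theorem states that, if $\partial\Sigma\neq\emptyset$, the associated graded algebra is a quantized necklace algebra. For $\rho=0$ they also identify the graded coproduct with Schedler's. They prove formality in genus zero, for the product but not for the coproduct, and announce partial results on formality in higher genus. Finally, they conjecture that $\bigcap_mF^m=0$ and that $\A(\Sigma)$ has no zero divisors.

\subsection{Main results}
Let $\Sigma=\Sigma_{g,b}$ be a compact connected oriented surface of genus $g\geq0$ with $b\geq0$ boundary components. As in the classical setting, we use the weight filtration $\{W^m\}$, in which boundary loops count twice. It equals $\{F^m\}$ for $b\leq1$, and the two filtrations always give the same completion $\hA(\Sigma)$. Let $\N(\Sigma)$ be the quantized necklace algebra of Definition~\ref{def:N}, and let $\hN(\Sigma)$ be its completion.

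\medskip
\paragraph{\textbf{Formality of the HOMFLYPT skein algebra}}
Our first result lifts the main theorem of \cite{KT26} from the graded quotient to the completed algebra, and extends it to closed surfaces.

\begin{introthm}[Theorem~\ref{thm:formal}, Lemma~\ref{lem:PBW} and Proposition~\ref{prop:flat}]\label{A}
For all $g,b\geq0$ we have $\Gr_W\A(\Sigma)\cong\N(\Sigma)$, and this algebra is free over $\bQ[\rho,h,\hbar]$. A rational Drinfeld associator gives an isomorphism of filtered $\bQ\llbracket h,\hbar\rrbracket$-algebras
$$\Theta\colon\hA(\Sigma)\longrightarrow\hN(\Sigma)\qquad\text{with}\quad\Gr\Theta=\mathrm{id}.$$
\end{introthm}
The map $\Theta$ multiplies $\rho$ by an explicit unit of $\bQ\llbracket h\hbar\rrbracket$. A change of coefficients also occurs in genus zero in \cite{KT26}.

\medskip
\paragraph{\textbf{Formality of the coalgebra structure}}
A framing $f$ of $\Sigma$ determines a coproduct $\Delta^f$ for which $\rho$ is primitive \cite{Tur91,Gar26}. At $\rho=0$ it becomes Turaev's coproduct, which needs no framing. We call the bialgebra \textbf{formal} if some filtered bialgebra isomorphism onto its completed associated graded induces the identity on the associated graded. A framed surface is \textbf{exceptional} if $g=1$ and $f$ is the restriction of a framing of the closed torus that is not homotopic to a translation-invariant one.

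\begin{introthm}[Theorem~\ref{thm:bialg}]\label{B}
\begin{enumerate}
\item For $\rho=0$, Turaev's skein bialgebra is formal for all $g,b\geq0$.
\item For general $\rho$, the bialgebra $(\hA(\Sigma),\Delta^f)$ of a framed surface is formal if and only if $(\Sigma,f)$ is not exceptional.
\end{enumerate}
\end{introthm}
For $b\geq1$, the exceptional framings are exactly those for which the Kashiwara--Vergne problem of \cite{AKKN} has no solution. Thus the quantization is formal in the whole range in which the classical problem is solvable.

\medskip
\paragraph{\textbf{Separation of the finite-type filtration}}
The next theorem proves both parts of the conjecture in \cite{KT26}, for closed surfaces as well.

\begin{introthm}[Theorem~\ref{thm:sep}]\label{C}
For all $g,b\geq0$ we have $\bigcap_mF^m\A(\Sigma)=0$, and $\A(\Sigma)$ has no zero divisors. Moreover, $\A(\Sigma)$ is a free module with a basis of ordered monomials in knots indexed by the nontrivial conjugacy classes of $\pi_1(\Sigma)$.
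\end{introthm}
For the usual HOMFLYPT skein module, a basis of this kind is due to Przytycki \cite{Prz92}, and the absence of zero divisors can be deduced from it. The separation statement does not follow from a basis alone.

\medskip
\paragraph{\textbf{Relation to earlier work}}
We use the definitions of \cite{KT26}, but not its main theorems. Kontsevich integrals in thickened surfaces and handlebodies appear in \cite{AMR98,Hum12,HM21}, and associators are used to quantize character varieties in \cite{LS15}. Our integral takes values in Schedler's representation of necklaces by differential operators \cite{Sch05}. We treat a handle as two poles carrying the left and right regular actions. This is modelled on Alekseev's use of the Heisenberg double \cite{Ale95}, and in genus one it is close to the construction of elliptic associators in \cite{CEE09}. The view of Turaev's coproduct as parabolic restriction is due to G\'omez Garc\'ia \cite{Gar26}. The idea of detecting a skein by its action on arcs comes from \cite{KT26}. The key step here is Theorem~\ref{thm:HC}, which says that our integral turns Turaev's coproduct into a Harish-Chandra projection.

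\subsection{Organization of the paper}
Section~\ref{s2} introduces the algebras and filtrations. In Section~\ref{s3} we construct the integral and prove Theorem~\ref{A}. Theorems~\ref{B} and~\ref{C} are proved in Sections~\ref{s4} and~\ref{s5}.

\section{HOMFLYPT skein algebras and quantized necklace algebras}\label{s2}
\paragraph{\textbf{Notation}}
Let $R=\bQ\llbracket\rho\hbar,h\hbar\rrbracket[\rho,h,\hbar]\subset\bQ[\rho]\llbracket h,\hbar\rrbracket$, and write $\m$ for the ideal $(h,\hbar)$. Let $\pi=\pi_1(\Sigma)$, and let $|\pi|$ be its set of conjugacy classes. If $b\geq1$, we put $b=n+1$ and call the boundary components $\partial_0,\dots,\partial_n$.

\subsection{HOMFLYPT skein algebras}
The algebra $\A=\A(\Sigma)$ is the $R$-module spanned by framed oriented links in $\Sigma\times[0,1]$ modulo the following relations.
\begin{enumerate}
\item[(A)] $L_+-L_-=hL_0$ at a crossing of two different components.
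\item[(B)] $L_+-L_-=\hbar L_0$ at a self-crossing.
\item[(C)] A split trivial knot equals $2\sinh(\rho\hbar)/\hbar$.
\item[(D)] A positive twist equals $e^{\rho\hbar}$.
\end{enumerate}
The product $LL'$ places $L$ above $L'$. The relations are homogeneous for the \textbf{component degree}, which is $\#L+i-j+k$ on $h^i\hbar^j\rho^kL$. We have $\A/\m\A=\Sym\bQ|\pi|$, where the trivial class is $2\rho$.

Suppose that $b\geq1$, and fix a point $*$ in a collar of $\partial_0$. Let $\E_+$ (resp. $\E_-$) be the skein algebra of tangles with one open strand, joining $(*,1)$ and $(*,0)$ and oriented downward (resp. upward). The open strand counts as a component. Adding a vertical strand maps $\A$ to $\E_\pm$, and closing the strand inside the collar gives $\cl\colon\E_+\to\A$.

Framed strands that are monotone in height form a group $\pi^+$, the fundamental group of the unit tangent bundle of $\Sigma$. It maps to both $\E_+$ and $\E_-$, and onto $\pi$ by reading a strand downward. The usual induction on the number of crossings shows:
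\begin{equation}\label{eq:gen}
\text{the knots $\cl(\gamma)$, $\gamma\in\pi^+$, generate $\A$, and $\E_\pm=\A\cdot\pi^+$.}
\end{equation}
Moreover, a one-component tangle is congruent modulo $\hbar\E_\pm$ to an element of $\pi^+$.

\subsection{Filtrations}
A \textbf{link with $k$ boxes} is a link with loops, called detours, attached at $k$ points. It stands for the alternating sum of the $2^k$ links in which each detour is either traversed or deleted. The submodule $F^m$ is spanned by the elements $h^i\hbar^jL$, where $L$ has $k$ boxes and $k+2i+2j\geq m$ \cite{KT26}.

For $b\geq1$, call $\cl((\delta_1-1)\cdots(\delta_k-1))$, with $\delta_l\in\pi^+$, an \textbf{elementary knot} of \textbf{length} $k$. Its \textbf{weight} is $k$ plus the number of $\delta_l$ that are freely homotopic to a boundary component.

\begin{definition}
Let $W^m$ be the $R$-span of the products $h^i\hbar^jK_1\cdots K_r$ of elementary knots for which $2i+2j$ plus the total weight is at least $m$. For $b=0$, put $W^m=F^m$.
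\end{definition}

\begin{lemma}\label{lem:F}
For $b\geq1$, using length in place of weight in this definition gives $F^m$. Hence $W^{2m}\subset F^m\subset W^m$, and $W^m=F^m$ if $b=1$.
\end{lemma}
\begin{proof}
Let $\mathsf P^m$ be the filtration defined by length. An elementary knot of length $k$ is a knot with $k$ boxes, so $\mathsf P^m\subset F^m$.

Conversely, let $L$ have $m\geq1$ boxes. A crossing change or a framing change involves at most two detours. Expanding their boxes shows that it alters $L$ by an element of $\m F^{m-2}$. Modulo such elements, $L$ therefore depends only on the homotopy class of the link with its detours, and so equals a product of terms $\cl(\delta_0(\delta_1-1)\cdots(\delta_k-1))$ with $m$ boxes in total. Thus $F^m\subset\mathsf P^m+\m F^{m-2}$. Since $\mathsf P^0=\A$ by \eqref{eq:gen}, induction gives $F^m=\mathsf P^m$. The last assertion holds because for $b=1$ the boundary loop is a product of commutators.
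\end{proof}

\subsection{The quantized necklace algebra}
Suppose first that $b\geq1$. Take letters $x_i,y_i$ ($1\leq i\leq g$) of weight $1$ and $z_j$ ($1\leq j\leq n$) of weight $2$. For $N\geq1$, let $B_N$ be the $\bQ[s^{\pm1},t]$-algebra generated by the entries of $N\times N$ matrices $x_i,y_i,z_j$, with
\begin{equation}\label{eq:rel}
[(y_i)_{ab},(x_i)_{cd}]=t\,\delta_{ad}\delta_{cb},\qquad
[(z_j)_{ab},(z_j)_{cd}]=t\bigl(\delta_{ad}(z_j)_{cb}-\delta_{cb}(z_j)_{ad}\bigr),
\end{equation}
all other pairs of generators commuting. It is graded by weight, with $t$ of weight $2$ and $s$ of weight $0$. It has no $t$-torsion, and $B_N/tB_N$ is a polynomial ring. Let $\widehat B_N$ be its completion.

An \textbf{ensemble} is a finite union of oriented circles, called wires, carrying beads labelled by letters, together with a total order (the heights) on the beads. It is evaluated in $B_N$ as follows. Give each segment an index, and replace a bead $u$ leading from $a$ to $b$ by $u_{ab}$. Multiply these entries with higher beads on the left, sum over the indices, and multiply by $s$ for each closed wire. If one wire is an interval, the result is a matrix.

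For a word $w$, the same symbol denotes the open wire with decreasing heights, and $|w|$ denotes its closure. If $y_i$ occurs once in $w$ and the other letters are $x_i$, let $\sS(w)$ be the average of the two wires in which $y_i$ is highest and lowest. Put
$$\omega_i=\sS(x_iy_i-y_ix_i),\qquad \mu=\sum_jz_j-\sum_i\omega_i.$$

\begin{definition}\label{def:N}
For $b\geq1$, the \textbf{quantized necklace algebra} $\N=\N(\Sigma)$ is the $\bQ[\rho,h,\hbar]$-span of ensembles modulo two relations.
\begin{enumerate}
\item A closed wire without beads equals $2\rho$.
\item Exchanging the heights of two consecutive beads changes an ensemble as prescribed by \eqref{eq:rel}. Here the Kronecker symbols reconnect wires, and $t$ is read as $h$ if the beads lie on different wires and as $\hbar$ otherwise.
\end{enumerate}
The product is stacking, and $\N$ is graded by weight, with $h,\hbar$ of weight $2$ and $\rho$ of weight $0$.

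For $b=0$, put $\N(\Sigma_{g,0})=\N(\Sigma_{g,1})/\cI$, where $\cI$ is spanned by the elements $X|w\mu|$ with $X\in\N(\Sigma_{g,1})$ and $w$ a word placed above $\mu$.
\end{definition}

For $b=1$ this is the algebra of \cite{KT26}, and for $g=0$ it is their modified algebra. The proof of Theorem~\ref{thm:formal} shows that $\cI$ is a two-sided ideal. For $b\geq1$, evaluation is a graded homomorphism $\N\to B_N$ with
$$h\mapsto st,\qquad\hbar\mapsto t/s,\qquad\rho\mapsto sN/2.$$
Tensor products of skein or necklace algebras are taken over the ring of $h,\hbar$, and those of the $B_N$ over $\bQ[s^{\pm1},t]$. They are completed when necessary.

\begin{lemma}[cf. \cite{Sch05}]\label{lem:PBW}
Let $b\geq1$. Choose one word in each nonempty cyclic class, and order these words. The ordered monomials $X_{\mathbf w}=|w_1|\cdots|w_r|$ form a basis of $\N$ over $\bQ[\rho,h,\hbar]$. The evaluations $\hN\to\widehat B_N$ are jointly injective, and so are the evaluations $\hN\otimes\hN\to\widehat B_{N_1}\otimes\widehat B_{N_2}$.
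\end{lemma}
\begin{proof}
The monomials span by induction on the number of beads. Consider a combination $\sum r_{\mathbf w}X_{\mathbf w}$ with nonzero coefficients. Let $k$ be the least degree in $(h,\hbar)$ that occurs, and let $\bar r_{\mathbf w}(\rho,h,\hbar)$ be the part of $r_{\mathbf w}$ of that degree. The image in $B_N$ is $t^k$ times an element whose reduction modulo $t$ is
\begin{equation}\label{eq:lead}
\sum\bar r_{\mathbf w}(sN/2,s,s^{-1})\prod_l s\tr(w_l).
\end{equation}
For large $N$, some coefficient in \eqref{eq:lead} is nonzero, and the traces of the finitely many cyclic words involved are algebraically independent \cite{Pro76}. Thus the image is nonzero. The same argument applies to the tensor square, and the completions are treated weight by weight.
\end{proof}

\section{Formality of HOMFLYPT skein algebras in arbitrary genus}\label{s3}
We assume $b\geq1$ until Section~\ref{s33}. Fix a rational Drinfeld associator $\Phi$ \cite{Dri90}. Recall that $\log\Phi(X,Y)$ is a Lie series without linear terms and that $\Phi(X,Y)^{-1}=\Phi(Y,X)$.

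\subsection{Poles and handles}
Let $P\subset\bC$ be a disk with small round holes, called \textbf{poles}, centred at real points
$$q_1<\dots<q_n<p_1<p_1'<\dots<p_g<p_g'.$$
We obtain $\Sigma$ by gluing collars of $p_i$ and $p_i'$ through $\zeta\zeta'=-\varepsilon^2$ in the local coordinates. The glued circle is the $i$-th \textbf{wall}. A row of points just to the right of $p_i$ passes through the wall to a row just to the left of $p_i'$, with the same order and framings. The gluing reverses the sense of rotation about the hole.

Let $\beta(u)=\frac u2\coth\frac u2$, an even series. Attach to the poles the matrices
\begin{equation}\label{eq:Lambda}
\Lambda_{q_j}=z_j,\qquad
\Lambda_{p_i}=\sS\bigl(\beta(\ad x_i)y_i\bigr)-\tfrac12\omega_i,\qquad
\Lambda_{p_i'}=-\sS\bigl(\beta(\ad x_i)y_i\bigr)-\tfrac12\omega_i.
\end{equation}
Their sum is $\mu$. Put $\lambda_p(a)=\tr(a\Lambda_p)$ for $a\in\mathfrak{gl}_N$. Let $V=\bQ^N$. For a tensor product $X$ of copies of $V$ and $V^*$, let $G_{i,X}\in\operatorname{End}(X)\otimes\widehat B_N$ be the action of $\exp(x_i)$ on $X$.

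\begin{lemma}\label{lem:moment}
\begin{enumerate}
\item We have $[\lambda_p(a),\lambda_p(a')]=t\lambda_p([a,a'])$, and the maps attached to different poles commute.
\item $[\lambda_{p_i}(a),G_{i,X}]=t\,G_{i,X}a_X$ and $[\lambda_{p_i'}(a),G_{i,X}]=-t\,a_XG_{i,X}$.
\item $\sum_{a,b}\lambda_{p_i}(e_{ab})\lambda_{p_i}(e_{ba})=\sum_{a,b}\lambda_{p_i'}(e_{ab})\lambda_{p_i'}(e_{ba})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $q_j$, part (1) is \eqref{eq:rel}. For a handle, write $y_{ab}=t\,\partial/\partial x_{ba}$. In the coordinate $x$, the vector fields generating $e^x\mapsto e^xe^{\epsilon a}$ and $e^x\mapsto e^{-\epsilon a}e^x$ are
$$v_a=\frac{\ad x}{1-e^{-\ad x}}\,a,\qquad v_a'=-\frac{\ad x}{e^{\ad x}-1}\,a.$$
Formula \eqref{eq:Lambda} says that $\lambda_{p}(a)=t(v_a+\frac12\operatorname{div}v_a)$, and likewise for $p'$ and $v_a'$. Let $J\,dx$ be the bi-invariant volume form. Then $\lambda_p(a)=tJ^{1/2}v_aJ^{-1/2}$ and $\lambda_{p'}(a)=tJ^{1/2}v_a'J^{-1/2}$. The assertions are therefore the standard properties of the left and right regular actions, whose Casimir operators coincide.
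\end{proof}

\subsection{A Kontsevich integral for $\Sigma$}
Let $M$ be the word of poles in which each pair $(p_ip_i')$ is bracketed and the resulting factors are bracketed from the left. Let $\cT(P)$ be the category of framed oriented tangles in $P\times[0,1]$, read from bottom to top. Its objects are the parenthesized words in the poles and the signs $\pm$ that reduce to $M$ when the signs are erased. Define $\cT(\Sigma)$ with the same objects. We colour $+$ (downward) by $V$ and $-$ by $V^*$, and put
$$\tau_{pX}=\sum\lambda_p(e_{ab})\,(e_{ba})_X,\qquad\tau_{XY}=t\sum(e_{ab})_X(e_{ba})_Y.$$
Thus $\tau_{pV}=\Lambda_p$, $\tau_{pV^*}=-\Lambda_p^{T}$, and $\tau_{VV}$ on a single copy of $V$ is $tN$.

Regard the poles as vertical strands, take the combinatorial framed Kontsevich integral associated with $\Phi$ \cite{LM96,BN97}, and replace chords by the operators $\tau$. This is the usual Lie algebra weight system, with the pole $p$ carrying the representation $\lambda_p/t$. It sends a reassociation $(XY)U\to X(YU)$ to $\Phi(\tau_{XY},\tau_{YU})$, a positive crossing to $e^{\tau_{XY}/2}$, and a positive twist to $e^{\tau_{XX}/2}$.

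No chord between two poles is needed. Indeed, a reassociation between objects of $\cT(P)$ becomes trivial when the signs are erased, and the kernel of this erasing map on the Drinfeld--Kohno Lie algebra is generated by the chords with an end on a sign. Every such chord has positive weight, so all series converge. We obtain a functor $Z_0$ on $\cT(P)$ whose values are linear maps with entries in $\widehat B_N$.

For an object $S$ and a parenthesized word $U$ in the signs, let $S[p_iU]$ and $S[Up_i']$ be obtained by replacing $p_i$ with $(p_iU)$ and $p_i'$ with $(Up_i')$, respectively. In $\cT(\Sigma)$, passing $U$ through the wall is an isomorphism $S[p_iU]\to S[Up_i']$.

\begin{prop}\label{prop:glue}
The functor $Z_0$ extends to $\cT(\Sigma)$ so that this isomorphism is sent to $G_{i,U}$.
\end{prop}
\begin{proof}
By excision for tangle categories (cf. \cite{Coo23}), it suffices to check three conditions.
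\begin{enumerate}
\item[(G1)] $G_{i,U}$ is natural in $S$ and commutes with $G_{k,U'}$ for $k\neq i$.
\item[(G2)] $G_{i,U}$ is natural with respect to tangles in the annulus around the wall.
\item[(G3)] Passing $U_1U_2$ is the same as passing $U_1$ and then $U_2$.
\end{enumerate}
We recall why these suffice. Divide $[0,1]$ into short intervals, over each of which a generic tangle misses some circle parallel to each wall. Cut along these circles and apply $Z_0$. At a division level, apply $G^{\pm1}$ to the points between the old circle and the new one. By (G1) and (G2), this does not depend on how the points are brought to standard position. By (G1)--(G3), replacing a circle over one interval inserts operators that cancel against those at its two ends. So the result is independent of all choices. Finally, every isotopy is a composite of isotopies in small balls, and the circles can be chosen to avoid such a ball.

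We now check the conditions, omitting the index $i$. Replacing $p$ by $(pU)$ replaces $\lambda_p(a)$ by $\lambda_p(a)+ta_U$ in $Z_0$. By Lemma~\ref{lem:moment}(2), conjugation by $G_U$ takes the pair $(\lambda_p(a)+ta_U,\lambda_{p'}(a))$ to $(\lambda_p(a),\lambda_{p'}(a)+ta_U)$. This gives (G1). Applying it to the two Casimir elements and using Lemma~\ref{lem:moment}(3), we get
\begin{equation}\label{eq:flip}
G_U\bigl(\tau_{pU}+\tfrac12\tau_{UU}\bigr)G_U^{-1}=-\bigl(\tau_{p'U}+\tfrac12\tau_{UU}\bigr).
\end{equation}

For (G3), abbreviate $U_1,U_2$ to $1,2$, and put $G=G_{U_1U_2}=G_2G_1$. We must show that the two maps from $(p1)2\cdots p'$ to $p\cdots1(2p')$ agree:
$$G=\Phi(\tau_{12},\tau_{p'2})\,G\,\Phi(\tau_{p1},\tau_{12}).$$
The operator $G$ commutes with $\tau_{12}$. By \eqref{eq:flip} and Lemma~\ref{lem:moment}(2),
$$G\tau_{p1}G^{-1}=-\tau_{p'1}-\tau_{12}-\tau_{11}=\tau_{p'2}-C,\qquad C=\tau_{p'1}+\tau_{p'2}+\tau_{12}+\tau_{11}.$$
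Since $C$ commutes with $\tau_{p'2}$ and $\tau_{12}$, we obtain
$$G\,\Phi(\tau_{p1},\tau_{12})\,G^{-1}=\Phi(\tau_{p'2},\tau_{12})=\Phi(\tau_{12},\tau_{p'2})^{-1},$$
as required.

Tangles in an annulus are generated, under composition and radial juxtaposition, by tangles in a disk and by the rigid rotation of one point. By (G1) and (G3), it suffices to check (G2) on these. A tangle in a disk gives a $GL_N$-equivariant map with entries in $\bQ\llbracket t\rrbracket$, which intertwines the operators $G$. The rigid rotation about $p$ gives $\exp(\tau_{pU}+\frac12\tau_{UU})$. It corresponds to the opposite rotation about $p'$, so (G2) follows from \eqref{eq:flip}.
\end{proof}

Let $Z_N(T)$ be the value of this functor on $T$, multiplied by $s$ for each closed component. We identify $\E_\pm$ with the skein algebra of endomorphisms of $(M\pm)$. Put $c=\sinh(\sqrt{h\hbar}/2)/(\sqrt{h\hbar}/2)$.

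\begin{lemma}\label{lem:univ}
The map $Z_N$ defines ring homomorphisms on $\A$ and $\E_\pm$. There is a unique ring homomorphism $Z\colon\A\to\hN$ that evaluates to $Z_N$ for all $N$. It satisfies $Z(h)=ch$, $Z(\hbar)=c\hbar$ and $Z(\rho)=\rho/c$.
\end{lemma}
\begin{proof}
On $V\otimes V$, a chord is $t$ times the flip. So the difference of the two crossings is $2\sinh(t/2)$ times the identity. A twist is $e^{Nt/2}$, and hence the trivial knot is $s\sinh(Nt/2)/\sinh(t/2)$. These are (A)--(D) with
$$h\mapsto2s\sinh(t/2),\qquad\hbar\mapsto2s^{-1}\sinh(t/2),\qquad\rho\hbar\mapsto Nt/2.$$

A chord between strands is $\pm t$ times an oriented reconnection. The operators $\tau_{pX}$ and $G_{i,X}$ insert beads. Thus $Z_N(L)$ is a series, with rational coefficients independent of $N$, of ensembles obtained from $L$ by inserting beads and making reconnections. A reconnection that merges two wires contributes $st=h$, and one that splits a wire contributes $t/s=\hbar$. This series is $Z(L)$. It is well defined and multiplicative by Lemma~\ref{lem:PBW}.
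\end{proof}

For each letter $u$ we choose $\gamma_u\in\pi^+$ as follows. As the height increases, move the point from $*$ to the right of a pole without twisting, perform one of the following motions, and return the same way.
\begin{itemize}
\item For $z_j$, go counterclockwise around $q_j$ without twisting.
\item For $y_i$, rotate rigidly counterclockwise around $p_i$.
\item For $x_i$, pass through the wall from $p_i$, and come back along the real axis.
\end{itemize}
We choose the connecting paths so that the $\gamma_u$ project to free generators of $\pi$. For $X=V$ or $V^*$,
\begin{equation}\label{eq:gens}
Q_u^{-1}Z_N(\gamma_u)Q_u=
\begin{cases}
\exp(\tau_{q_jX})&(u=z_j),\\
\exp(\tau_{p_iX}+tN/2)&(u=y_i),\\
\Phi(\tau_{p_iX},\tau_{p_i'X})^{-1}G_{i,X}&(u=x_i),
\end{cases}
\end{equation}
where $Q_u$ is the exponential of a Lie series in the $\tau_{pX}$ that does not depend on $N$. In particular, on $V$,
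\begin{equation}\label{eq:leadgen}
Z_N(\gamma_u)=1+u+(\text{ensembles of weight greater than that of }u).
\end{equation}
The strand $\gamma_\partial$ that goes around all the poles without twisting has $Z_N(\gamma_\partial)=e^\mu$. Closing a tangle adds a cup, a cap and the two associators $\Phi(\mu,\tau_{VV^*})^{\pm1}$. Hence $Z(\cl T)$ is the closure of the series for $T$, plus terms with additional chords or additional beads $\mu$ at the top or bottom.

\subsection{The formality theorem}\label{s33}
Write $\N_{\geq m}$ for the part of weight at least $m$.

\begin{theorem}\label{thm:formal}
For all $g,b\geq0$, the map $Z$ induces isomorphisms $\A(\Sigma)/W^m\to\N(\Sigma)/\N_{\geq m}$ for all $m$. After a rescaling, it gives an isomorphism $\Theta$ as in Theorem~\ref{A}.
\end{theorem}
\begin{proof}
\textbf{Surfaces with boundary.}
By \eqref{eq:leadgen} and the formula for $\gamma_\partial$, the element $Z_N(\delta)-1$ has weight at least $1$ for every $\delta\in\pi^+$, and at least $2$ if $\delta$ is homotopic to a boundary component. Hence $Z(W^m)$ has weight at least $m$.

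For $w=u_1\cdots u_k$, put $\iota(w)=(\gamma_{u_1}-1)\cdots(\gamma_{u_k}-1)$. Let $K_{\mathbf w}=\cl\iota(w_1)\cdots\cl\iota(w_r)$ be the monomial corresponding to $X_{\mathbf w}$. The elements $\iota(w)$ span $\bQ\pi$ modulo any power of the augmentation ideal, so the $K_{\mathbf w}$ span $\A/(W^m+\m\A)$ over $\bQ[\rho]$. Since $\m$ acts nilpotently on $\A/W^m$, the elements $\rho^kh^i\hbar^jK_{\mathbf w}$ span $\A/W^m$. Those of weight at least $m$ vanish there. By \eqref{eq:leadgen},
$$Z(\rho^kh^i\hbar^jK_{\mathbf w})=\rho^kh^i\hbar^jX_{\mathbf w}+(\text{higher weight}).$$
By Lemma~\ref{lem:PBW}, the remaining ones therefore map to a basis of $\N/\N_{\geq m}$. This proves the first assertion.

\textbf{Closed surfaces.}
Let $\Sigma^\circ=\Sigma_{g,1}$. The map $\A(\Sigma^\circ)\to\A(\Sigma_{g,0})$ sends $F^m$ onto $F^m$. Its kernel $\cJ$ is spanned by the differences produced by sliding an arc across the capping disk. Pulling that arc to the bottom of the collar, we see that $\cJ$ is spanned by the elements $\cl(T(\gamma_\partial-1))$ with $T\in\E_+$.

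In every term of $Z(\cl(T(\gamma_\partial-1)))$ the lowest insertion is $\mu$, because it comes from $e^\mu-1$ or from the lower associator. Reordering the beads above it shows that the term lies in $\cI$. Conversely, $X_{\mathbf w}|w\mu|$ is the leading term of $Z(K_{\mathbf w}\cl(\iota(w)(\gamma_\partial-1)))$. Thus $Z(\cJ)$ and $\cI$ have the same image modulo $\N_{\geq m}$ for every $m$. So $\cI$ is a two-sided ideal, and $Z$ descends to the required isomorphisms.

\textbf{Rescaling.}
Put $c_1=\arcsinh(\sqrt{h\hbar}/2)/(\sqrt{h\hbar}/2)$. Let $\kappa$ multiply each homogeneous element of weight $m$ by $c_1^{m/2}$. This is a ring automorphism of $\hN$ with $\Gr\kappa=\mathrm{id}$. The map $\Theta=\kappa\circ Z$ fixes $h$ and $\hbar$, and sends $\rho$ to $c_1\rho$.
\end{proof}

\begin{remark}
The identification $\Gr_W\A\cong\N$ matches $\cl\iota(w)$ with $|w|$, so for $b=1$ it is that of \cite{KT26}. For $b\geq2$, run the same proof with the number of beads in place of their weight. The right side of the second relation in \eqref{eq:rel} then disappears in the associated graded, and we recover their description of $\Gr_F\A$.
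\end{remark}

To complete the proof of Theorem~\ref{A}, we prove freeness for closed surfaces. Let $\Pi=\bQ\langle x_i,y_i\rangle/(\sum[x_i,y_i])$.

\begin{prop}\label{prop:flat}
Choose words giving a basis of the positive-degree part of $\Pi/[\Pi,\Pi]$. The ordered monomials in their necklaces form a basis of $\N(\Sigma_{g,0})$ over $\bQ[\rho,h,\hbar]$.
\end{prop}
\begin{proof}
They form a basis modulo $\m$, so they span by induction on the weight. We may assume $g\geq1$. Suppose that a combination of them with nonzero coefficients lies in $\cI$. Write its image in $B_N$ as $t^kD$, where the reduction $\bar D$ of $D$ modulo $t$ is \eqref{eq:lead}.

Let $B_N$ act on polynomials in $x_1,\dots,x_g$ as in Lemma~\ref{lem:moment}. The entries of $\mu$ generate conjugation, so $D$ kills every power of an invariant polynomial $\vartheta$. Hence $e^{-\vartheta/t}De^{\vartheta/t}$ kills $1$. Setting $t=0$ shows that $\bar D$ vanishes at every point $(x,y)=(x,d\vartheta(x))$.

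If $g=1$, these points include all diagonal pairs in which $x$ has distinct eigenvalues. On them, finitely many power sums $\tr(x^ay^{a'})$ are algebraically independent for large $N$. This is a contradiction.

If $g\geq2$, these points include all points of $\mu^{-1}(0)$ at which $(x_1,\dots,x_g)$ is irreducible, since there the differentials of invariants span the conormal space to the orbit. The scheme $\mu^{-1}(0)$ is reduced and irreducible \cite[Theorem~1.2]{CB01}. So $\bar D$ lies in the ideal generated by the entries of $\mu$. By reductivity and Procesi's description of equivariant matrices \cite{Pro76}, it is a combination of products $\tr(w\mu)\prod_l\tr(w_l)$. For large $N$ there are no trace identities in the degrees involved. Hence $\bar D$ vanishes as a polynomial in the chosen basis of $\Pi/[\Pi,\Pi]$, again a contradiction.
\end{proof}

\section{Formality of the coalgebra structure}\label{s4}
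Fix a framing $f$. We assume $b\geq1$ until Section~\ref{s43}. For $\gamma\in\pi^+$, let $\tw_f(\gamma)$ be the number of counterclockwise turns that its horizontal framing vector makes relative to $f$ as the height increases. This is a homomorphism taking the value $1$ on the positive twist. The integers $\tw_f(\gamma_u)$ can be arbitrary, and they determine $f$ up to homotopy.

\subsection{Turaev's coproduct}
A \textbf{colouring} $\xi$ of a diagram $D$ labels its edges by $1$ and $2$ so that one of the following holds at each crossing. Either both strands keep their colours, or the upper strand changes from $2$ to $1$ and the lower strand from $1$ to $2$. In the second case the crossing is a \textbf{cutting vertex}. Smoothing the cutting vertices gives diagrams $D_1,D_2$ of the two colours.

Let $|\xi|$ be the number of cutting vertices, let $|\xi|_-$ be the number of negative ones, and let $\|\xi\|=\#D-\#D_1-\#D_2$. Let $r$ be the counterclockwise rotation number relative to $f$. With $a_1=e^{\rho\hbar}\otimes1$ and $a_2=1\otimes e^{\rho\hbar}$, put
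\begin{equation}\label{eq:cop}
\Delta^f(D)=\sum_\xi(-1)^{|\xi|_-}h^{\frac{|\xi|+\|\xi\|}2}\hbar^{\frac{|\xi|-\|\xi\|}2}a_2^{-r(D_1)}a_1^{r(D_2)}\,D_1\otimes D_2,
\end{equation}
and $\Delta^f(\rho)=\rho\otimes1+1\otimes\rho$.

For $h=\hbar$, this is Jaeger's formula \cite{Jae89}. It is known to respect the framed Reidemeister moves and the skein relations, and to define a bialgebra \cite{Tur91,Gar26}. The verification of invariance is local: it is the decomposition of the $U_q(\mathfrak{gl}_{N_1+N_2})$ vertex model into two blocks of colours. It therefore applies to tangles with prescribed colours at their ends.

Fix $N=N_1+N_2$. Put $B'=\widehat B_{N_1}\otimes\widehat B_{N_2}$ and $\phi=(Z_{N_1}\otimes Z_{N_2})\circ\Delta^f$. Up to the factor $s^{\#D}$, this is the one-parameter expression. So $\phi$ is well defined, and by Lemma~\ref{lem:PBW} so is $\Delta^f\colon\A\to\hA\otimes\hA$.

Define $\phi_+$ on $\E_+$ by the same formula, with both ends coloured $1$. Define $\phi_-$ on $\E_-$ with both ends coloured $2$. Rotation numbers of arcs are normalized to vanish on the identity tangle, so that they add under composition.

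\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item The maps $\phi_\pm$ are ring homomorphisms extending $\phi$.
\item For $\gamma\in\pi^+$, we have
$$\phi_+(\gamma)=e^{tN_2\tw_f(\gamma)/2}Z_{N_1}(\gamma),\qquad\phi_-(\gamma)=e^{tN_1\tw_f(\gamma)/2}Z_{N_2}(\gamma).$$
\item The elements of $\phi(F^m)$ have weight at least $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $D$ lie above $D'$. At a cutting vertex between them, $D$ changes from colour $2$ to colour $1$. At every other crossing, $D$ has as many incoming as outgoing edges of colour $2$. Thus the number of cutting vertices between $D$ and $D'$ is the number of initial ends of $D$ coloured $2$, minus the number of terminal ends so coloured.

For $\phi_+$ the initial end of $D$ has colour $1$, and for $\phi_-$ its terminal end has colour $2$. So this number is zero, and both ends of $D$ have the same colour. The state sum then factors.

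(2) Follow the strand from its initial end to the first cutting vertex. A descending strand of colour $1$ would arrive on top, and an ascending strand of colour $2$ would arrive underneath. Neither is allowed, so only the constant colouring contributes. For a diagram with the vertical framing, the horizontal framing vector is, up to sign, the tangent vector. Hence $r=-\tw_f(\gamma)$ in $\E_+$ and $r=\tw_f(\gamma)$ in $\E_-$.

(3) We argue as in \cite[Section~5]{KT26}. Expand a diagram with $m$ boxes. A colouring with $k$ cutting vertices has a coefficient of weight at least $2k$, and at most $2k$ detours contain a cutting vertex. Any other detour has constant colour. It can be inserted or deleted, and this changes the coefficient only by a power of $a_1$ or $a_2$. Summing over the two possibilities gives a box plus a multiple of $\hbar$, and so contributes weight at least $1$.
\end{proof}

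\subsection{The Harish-Chandra projection}
Split $N\times N$ matrices into blocks, and write $u^{(1)},u^{(12)},u^{(21)},u^{(2)}$ for the blocks of $u$. Give the entries of these blocks the \textbf{degrees} $0,-1,1,0$, respectively. The relations \eqref{eq:rel} are homogeneous, and the diagonal blocks generate $B_{N_1}\otimes B_{N_2}$.

Order monomials with negative degrees on the left and positive degrees on the right. This shows that the degree zero part of $B_N$ is $(B_{N_1}\otimes B_{N_2})\oplus\mathfrak k$, where
$$\mathfrak k=(B_N\cdot B_N^{>0})^0=(B_N^{<0}\cdot B_N)^0$$
is a two-sided ideal of it. The projection $\HC$ along $\mathfrak k$ is a homomorphism. It preserves weight, so it extends to the completions. Let $\HC^f$ be $\HC$ followed by the automorphism of $B'$ that translates each letter $u$ by scalar matrices:
\begin{equation}\label{eq:shift}
u^{(1)}\mapsto u^{(1)}+\tfrac t2N_2\tw_f(\gamma_u),\qquad u^{(2)}\mapsto u^{(2)}-\tfrac t2N_1\tw_f(\gamma_u).
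\end{equation}

Put $\psi=\HC^f\circ Z_N$. Define $\psi_+$ on $\E_+$ by applying $\HC^f$ to the first diagonal block of $Z_N(T)$, and define $\psi_-$ on $\E_-$ using the second diagonal block. These maps are multiplicative. Indeed, on $V$ we have $(Y\tilde Y)^{(1)}=Y^{(1)}\tilde Y^{(1)}+Y^{(12)}\tilde Y^{(21)}$, and the last term lies in $\mathfrak k$. On $V^*$ the degrees of the off-diagonal blocks are opposite, so the same argument applies to the second block.

\begin{lemma}\label{lem:psi}
We have $\psi_\pm(\gamma)=\phi_\pm(\gamma)$ for all $\gamma\in\pi^+$.
\end{lemma}
\begin{proof}
Fix a handle and expand a diagonal block of $\sS(x^kyx^l)$. The entries of $x$ commute with each other. So a term with off-diagonal factors survives modulo $\mathfrak k$ only if it has exactly two such factors, one being $y$, and these two are contracted. For entries, the symmetrized product of $y^{(21)}$ and $x^{(12)}$ is congruent to $\frac12[y^{(21)},x^{(12)}]$, and that of $y^{(12)}$ and $x^{(21)}$ to $\frac12[x^{(21)},y^{(12)}]$. Therefore $\HC$ sends the first diagonal block of $\sS(x^kyx^l)$ to the same expression in $x^{(1)},y^{(1)}$, plus
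$$\frac t2\Bigl(\sum_{0\leq j<k}-\sum_{0\leq j<l}\Bigr)\tr\bigl((x^{(2)})^j\bigr)\,(x^{(1)})^{k+l-1-j}.$$
For the second block, exchange $1$ and $2$ and change the sign.

This correction is antisymmetric in $k,l$. It therefore vanishes for $\beta(\ad x)y$, since $\beta$ is even. Writing $\omega_{i,N_\nu}$ for $\omega_i$ formed in $B_{N_\nu}$, we also get
\begin{equation}\label{eq:omega}
\HC(\omega_i^{(1)})=\omega_{i,N_1}+tN_2,\qquad\HC(\omega_i^{(2)})=\omega_{i,N_2}-tN_1.
\end{equation}

Take $(X,\nu)=(V,1)$ or $(V^*,2)$, and apply $\HC$ to the $\nu$-th diagonal block. By \eqref{eq:Lambda} and \eqref{eq:omega}, for $p=p_i$ or $p_i'$ the operator $\tau_{pX}+tN/2$ goes to the same operator for $N_\nu$. Clearly so do $\tau_{q_jX}$ and $G_{i,X}$. Adding scalars to the operators $\tau_{pX}$ does not change $\Phi$, and it multiplies $Q_u$ by a scalar. Hence \eqref{eq:gens} shows that $Z_N(\gamma_u)$ goes to $Z_{N_\nu}(\gamma_u)$.

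Next, translating $x_i$ multiplies $G_{i,X}$ by a scalar and fixes all $\Lambda_p$. Translating $y_i$ shifts $\Lambda_{p_i}$ and $\Lambda_{p_i'}$ by opposite scalars, and translating $z_j$ shifts $\Lambda_{q_j}$. So \eqref{eq:shift} produces exactly the factors in Lemma~\ref{lem:phi}(2). The two maps also agree on the twist, and the twist and the $\gamma_u$ generate $\pi^+$.
\end{proof}

\begin{theorem}\label{thm:HC}
For every framing $f$ and all $N_1,N_2$,
$$\HC^f\circ Z_{N_1+N_2}=(Z_{N_1}\otimes Z_{N_2})\circ\Delta^f.$$
\end{theorem}
\begin{proof}
Adding a pair of poles as the last factor of $M$ does not change either side on links in $\Sigma$. So we may assume $g\geq1$.

The homomorphisms $\phi$ and $\psi$ agree on $R$. Suppose that $(\phi-\psi)(\A)\subset t^kB'$, which is trivial for $k=0$. We prove the same for $k+1$. Since $\bigcap_kt^kB'=0$, this will prove the theorem. Let $d(a)\in B'/tB'$ be the class of $t^{-k}(\phi-\psi)(a)$. By \eqref{eq:gen}, it suffices to show that $d(K)=0$ for $K=\cl(\delta)$ with $\delta\in\pi^+$.

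\textbf{Step 1: $d(K)$ is Poisson central.}
By \eqref{eq:gen} and Lemma~\ref{lem:psi}, the entries of $(\phi_\pm-\psi_\pm)(\E_\pm)$ lie in $t^kB'$. Let $\gamma\in\pi^+$. Changing the crossings between $K$ and $\gamma$ one at a time expresses $K\gamma-\gamma K$ as $h$ times a combination of one-component tangles. Hence
$$K\gamma-\gamma K\in h\,\bQ\pi^++h\hbar\,\E_\pm.$$
Apply $\phi_\pm-\psi_\pm$ and use Lemma~\ref{lem:psi}. We obtain
$$[(\phi-\psi)(K),\phi_\pm(\gamma)]\equiv0\pmod{t^{k+2}}.$$
Thus $d(K)$ Poisson commutes with the entries of $\phi_\pm(\gamma)$. By Lemma~\ref{lem:phi}(2) and \eqref{eq:gens}, these entries generate a dense subalgebra of $B'/tB'$.

\textbf{Step 2: knots that cross the first wall.}
Let $\partial$ be the derivation that sends $x_1$ to the identity matrix and kills the other letters. On $B'$ it equals $t^{-1}\ad(\tr y_1^{(1)}+\tr y_1^{(2)})$, so $\partial d(K)=0$ by Step 1.

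On the other hand, $\partial$ kills every $\Lambda_p$, and multiplies $G_{1,V}$ by $1$ and $G_{1,V^*}$ by $-1$. Hence $\partial Z_N(L)=e(L)Z_N(L)$, where $e(L)$ is the algebraic intersection number of $L$ with the first wall. The derivation $\partial$ commutes with $\HC^f$, and $e(D_1)+e(D_2)=e(D)$ in \eqref{eq:cop}. So $\partial d(K)=e(K)d(K)$. It follows that $d(K)=0$ if $e(K)\neq0$.

\textbf{Step 3: the remaining knots.}
Suppose that $e(K)=0$. By Step 2, for every $m$,
$$d(K)=d\bigl(\cl(\delta(1-\gamma_{x_1})^m)\bigr).$$
The argument on the right lies in $F^m$. By Lemma~\ref{lem:phi}(3), and since $\psi$ is filtered, $d(K)$ has weight at least $m-2k$. As $m$ is arbitrary, $d(K)=0$.
\end{proof}

\subsection{The bialgebra formality theorem}\label{s43}
For $b\geq1$, Theorem~\ref{thm:HC} and Lemma~\ref{lem:PBW} show that $\Delta^f$ preserves the weight filtration. They also show that $Z$ carries it to the unique coproduct $\Delta_{\mathcal N}^f$ on $\hN$ that evaluates to $\HC^f$.

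Let $f_0$ be the framing with $\tw_{f_0}(\gamma_{z_j})=\tw_f(\gamma_{z_j})$ and $\tw_{f_0}(\gamma_{x_i})=\tw_{f_0}(\gamma_{y_i})=0$. The translation \eqref{eq:shift} is homogeneous on $z_j$ and raises the weight on $x_i,y_i$. Therefore $\Delta_{\mathcal N}^{f_0}$ is homogeneous, and it equals $\Gr\Delta^f$.

For closed $\Sigma$, formula \eqref{eq:cop} makes sense if $\rho=0$ or if $\Sigma$ is a framed torus. It is well defined, because any move takes place in the complement of a small disk, and it is induced from $\Sigma^\circ$.

\begin{theorem}\label{thm:bialg}
The bialgebra $(\hA(\Sigma),\Delta^f)$ is formal if and only if $(\Sigma,f)$ is not exceptional. For $\rho=0$, the map $\Theta$ is a bialgebra isomorphism for every $\Sigma$.
\end{theorem}
\begin{proof}
The rescaling $\kappa$ commutes with every homogeneous coproduct. So $\Theta$ realizes formality when $b\geq1$ and $f=f_0$. At $\rho=0$ the coproduct is independent of $f$, which proves the last assertion for $b\geq1$. Since $\Theta$ maps the closure of $\cJ$ onto that of $\cI$, the same conclusion holds for closed surfaces with $\rho=0$, and for the closed torus with a translation-invariant framing.

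Now let $b\geq1$ and $f\neq f_0$. Let $v\neq0$ be the linear combination of the $x_i,y_i$ for which $[\tr v,u]=t\tw_f(\gamma_u)$ for all $u\in\{x_i,y_i\}$. Commutators in $\N$ are divisible by $h$, and \eqref{eq:shift} gives
$$\Delta_{\mathcal N}^f=\exp(h^{-1}\ad\Upsilon)\circ\Delta_{\mathcal N}^{f_0},\qquad\Upsilon=\hbar\,(|v|\otimes\rho-\rho\otimes|v|).$$

\textbf{Non-exceptional framings.}
Note that $\tw_f(\gamma_{z_j})=0$ exactly when $f$ extends over a disk capping $\partial_j$. If $g=1$ and this holds for all $j\geq1$, then $f$ also extends over a disk capping $\partial_0$, by the Poincar\'e--Hopf theorem. Since $v\neq0$, such an $f$ is exceptional. So in the non-exceptional case, either $g\geq2$, or $g=1$ and $m_j:=\tw_f(\gamma_{z_j})\neq0$ for some $j$.

If $g\geq2$, write $v=\sum v_i$ with $v_i$ in the span of $x_i,y_i$, choose indices $k(i)\neq i$, and put $\Xi=\frac12\sum_i|v_i\,\omega_{k(i)}|$. If $g=1$, put $\Xi=|vz_j|/m_j$. In each trace, the entries of the two matrices commute with each other, so the off-diagonal terms lie in $\mathfrak k$. By \eqref{eq:omega} and \eqref{eq:shift},
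$$\Delta_{\mathcal N}^{f_0}(\Xi)=\Xi\otimes1+1\otimes\Xi+\Upsilon.$$
The element $\tr v$ commutes with the entries of $v_i$, $\omega_k$ and $z_j$, so the three summands commute.

Since $\Xi$ has weight $3$, the map $\Psi=\exp(h^{-1}\ad\Xi)$ is an automorphism of $\hN$ with $\Gr\Psi=\mathrm{id}$. We obtain
$$\Delta_{\mathcal N}^{f_0}\circ\Psi=(\Psi\otimes\Psi)\circ\exp(h^{-1}\ad\Upsilon)\circ\Delta_{\mathcal N}^{f_0}=(\Psi\otimes\Psi)\circ\Delta_{\mathcal N}^f.$$
Hence $\kappa\circ\Psi\circ Z$ realizes formality.

\textbf{Exceptional framings.}
Here $g=1$ and $\HC^{f_0}=\HC$. A cyclic word of length at most $3$ in two letters is determined by the number of occurrences of each letter. So the part of $\N$ of weight at most $3$ lies in the subalgebra generated by $\rho$, $|z_j|$, $|uz_j|$ and $|u^k|$ for $k\leq3$, where $u$ is a linear combination of $x_1,y_1$. The entries of $u$ commute with each other, so all these generators are primitive. Thus $\Gr\Delta^f$ is cocommutative in weights at most $3$.

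If the bialgebra were formal, $\Delta^f-(\Delta^f)^{\rm op}$ would therefore map $W^2$ into weight at least $4$. However, choose $u\in\{x_1,y_1\}$ with $\tw_f(\gamma_u)\neq0$. Modulo weight $4$,
$$\Delta_{\mathcal N}^f|u^2|\equiv|u^2|\otimes1+1\otimes|u^2|+2\tw_f(\gamma_u)\,\hbar\,(|u|\otimes\rho-\rho\otimes|u|).$$
The last term is antisymmetric, nonzero and of weight $3$, which is a contradiction. By Proposition~\ref{prop:flat}, this term remains nonzero on the closed torus, so the argument applies there too.
\end{proof}

\section{A basis and separation of the finite-type filtration}\label{s5}
If $\Sigma\neq S^2$, give it a nonpositively curved metric with strictly convex boundary. For each nontrivial $\alpha\in|\pi|$, choose a framed knot $K_\alpha$ that projects to a closed geodesic in the class $\alpha$. Fix an order on these classes.

\begin{lemma}\label{lem:span}
The ordered monomials in the $K_\alpha$ span $\A(\Sigma)$ over $R$.
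\end{lemma}
\begin{proof}
The algebra $\A(S^2)$ is a quotient of that of the disk, so we may assume $\Sigma\neq S^2$. Let $A_\ell$ be the span of the links whose projections have total length less than $\ell$.

We first show that $A_\ell$ is finitely generated. Fix a finite transverse system of simple curves and arcs cutting $\Sigma$ into disks, and give each a thin collar foliated by parallel copies. By the coarea formula, each collar has a leaf that meets the projection of a given link in at most $C\ell$ points, with $C$ independent of the link. After an isotopy, the link is thus a union of tangles in finitely many balls, with boundedly many endpoints in standard positions. In a ball with fixed endpoints, the skein relations reduce every tangle to a combination of finitely many descending ones. So $A_\ell$ lies in a finitely generated module, and $R$ is Noetherian.

A closed curve can be deformed to any geodesic in its class, or to a point, without exceeding its original length. Hence a link of length less than $\ell$ can be changed into an ordered monomial and some trivial knots by isotopies, framing changes and crossing changes, with all the links and their smoothings of length less than $\ell$. Thus the quotient $Q$ of $A_\ell$ by the monomials it contains satisfies $Q=\m Q$.

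By the determinant trick, $(1-r)Q=0$ for some $r\in\m$. Since $Q$ is graded by the component degree, we may take $r$ of component degree zero. Then $1-r$ is a unit of $\bQ\llbracket\rho\hbar,h\hbar\rrbracket$, and so $Q=0$.
\end{proof}

\begin{lemma}\label{lem:classical}
The filtration of $\bQ|\pi|$ by the images of the powers of the augmentation ideal is separated.
\end{lemma}
\begin{proof}
For the torus this is Krull's intersection theorem. Otherwise $\pi$ is free or a closed surface group of genus at least $2$. Then $\operatorname{Hom}(\pi,GL_N(\bC))$ is irreducible \cite{RBC96}, and $\pi$ is conjugacy separable \cite{Ste72}; for free groups both facts are classical.

Let $\eta$ lie in every term of the filtration. Its trace vanishes to infinite order at the trivial representation, and hence, by Krull's theorem and irreducibility, on every representation. Choose a finite quotient in which the classes occurring in $\eta$ remain distinct. Its characters span the class functions, so $\eta=0$.
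\end{proof}

\begin{theorem}\label{thm:sep}
For all $g,b\geq0$, the ordered monomials in the $K_\alpha$ form an $R$-basis of $\A(\Sigma)$. Moreover, $\bigcap_mF^m\A(\Sigma)=0$, and $\A(\Sigma)$ has no zero divisors.
\end{theorem}
\begin{proof}
By Theorem~\ref{A}, the $\bQ\llbracket h,\hbar\rrbracket$-module $\hA$ is isomorphic to $(\hA/\m\hA)\llbracket h,\hbar\rrbracket$, and $\hA/\m\hA$ is the completion of $\Sym\bQ|\pi|$. By Lemma~\ref{lem:F}, the filtration on $\Sym\bQ|\pi|$ is the multiplicative one induced by the augmentation filtration.

This filtration is separated. Indeed, by Lemma~\ref{lem:classical}, a finite-dimensional subspace of $\bQ|\pi|$ injects into some finite-dimensional quotient of the filtration, and the symmetric algebra of that quotient is a polynomial ring filtered by a grading. Hence the ordered monomials are linearly independent over $\bQ[\rho]$ in $\hA/\m\hA$.

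Consider a combination of ordered monomials with nonzero coefficients in $R$. Let $k$ be the least order in $(h,\hbar)$ of these coefficients. Its class in
$$\m^k\hA/\m^{k+1}\hA=\bigoplus_{i+j=k}h^i\hbar^j\,\hA/\m\hA$$
is nonzero. Together with Lemma~\ref{lem:span}, this shows that the monomials form a basis and that $\A\to\hA$ is injective. The kernel of this map is $\bigcap_mF^m$.

Finally, by Lemma~\ref{lem:PBW} and Proposition~\ref{prop:flat}, the $\m$-adic associated graded ring of $\N$ is a commutative polynomial ring. So $\N$ has no zero divisors. Hence neither does $\hN\cong\hA$, nor its subring $\A$.
\end{proof}

\end{document}
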